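\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\KK{\mathbb{K}}
\def\<{\langle}
\def\>{\rangle}
\def\G{\Gamma}
\def\bk{\mathbf{k}}
\def\bl{\mathbf{l}}
\def\onto{\twoheadrightarrow}

\begin{document}

\title[Conjugacy in subdirect products]{The conjugacy problem for subdirect products of hyperbolic groups: torsion and many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the finitely generated subdirect products of hyperbolic groups that have a solvable conjugacy problem, allowing torsion and any finite number of factors. For two torsion-free factors, Bridson proved that the criterion is the solvability of the power problem in the common quotient. We show that this condition is neither necessary nor sufficient in the presence of torsion. With three or more factors, even free ones, solvability in all the proper projections is also neither necessary nor sufficient.
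\end{abstract}

\maketitle

\section{Introduction}

Let $G=G_1\times\dots\times G_m$ be a product of hyperbolic groups and let $P<G$ be a finitely generated \emph{subdirect product}, meaning that $P$ maps onto every factor. We ask when the conjugacy problem in $P$ can be solved. Work of Mihailova \cite{Mih} and Miller \cite{Mil} shows that it can be unsolvable for two free factors, and Baumslag, Bridson, Miller and Short \cite{BBMS} gave finitely presented examples with hyperbolic factors. On the other hand, Bridson, Howie, Miller and Short \cite{BHMS} solved it when the factors are torsion-free and $P$ has finite-index image in each $G_i\times G_j$.

An exact criterion was known for two torsion-free factors. Put $N_i=P\cap G_i$ and $Q_i=G_i/N_i$. If $m=2$, then $Q_1$ and $Q_2$ can be identified with one finitely presented group $Q$, and $P$ is the fibre product of the maps $\pi_i:G_i\onto Q$. Bridson \cite{B1} proved that, when $G_1$ and $G_2$ are torsion-free, $P$ has a solvable conjugacy problem if and only if $Q$ has a solvable \emph{power problem}: given $u,w\in Q$, decide whether $w\in\<u\>$. Quantitative versions appear in \cite{B2}.

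We remove both restrictions. Neither can simply be deleted from the statement, as Theorems \ref{t:D} and \ref{t:E} show, so we begin by formulating the right problem. If $G_i$ is non-elementary, let $R_i$ be its largest finite normal subgroup; if $G_i$ is elementary (virtually cyclic, possibly finite), let $R_i=G_i$. Call $P$ \emph{reduced} if $N_i$ is infinite whenever $G_i$ is non-elementary. This is only a normalisation: every subdirect product of hyperbolic groups becomes reduced when suitable factors are merged (Lemma \ref{l:reduce}). For $x=(x_1,\dots,x_m)\in P$ and $I\subseteq[m]=\{1,\dots,m\}$, define
$$Z_I(x)=\prod_{i\in I}\<x_i\>\,C_{R_i}(x_i)\ \times\ \prod_{j\notin I}C_{G_j}(x_j).$$
An instance of the \emph{coset power problem} for $P$ is a triple $(x,g,I)$, where $x\in P$, $g\in G$ and $x_j$ has finite order for each $j\notin I$. The problem is to decide whether $g\in Z_I(x)P$. Its difficulty is measured by a distortion function $\Delta_P$, defined in Section \ref{s:coset}.

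\begin{letterthm}\label{t:A}
Let $P$ be a finitely generated, reduced subdirect product of hyperbolic groups $G_1,\dots,G_m$. The following are equivalent:
\begin{enumerate}
\item $P$ has a solvable conjugacy problem;
\item the coset power problem for $P$ is solvable;
\item the function $\Delta_P$ is recursive.
\end{enumerate}
Moreover, the problems in (1) and (2) have the same Turing degree, and the membership problem for $P<G$ is Turing reducible to them.
\end{letterthm}

In particular, this gives a criterion for every finitely generated subgroup of a direct product of virtually free groups and surface groups.

The coset power problem does not involve extracting roots in the $G_i$. It is a question about the quotient $Q_1\times\dots\times Q_m$, and it depends on the $G_i$ only through the $R_i$ and finitely many conjugacy classes of centralisers. The next two theorems make this explicit.

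For torsion-free factors, there is no loss in assuming that each $G_i$ is non-elementary and each $N_i$ is non-trivial (Remark \ref{r:cyclic}). Write $\bar P$ for the image of $P$ in $\prod Q_i$, write $P_I$ for its projection to $\prod_{i\in I}G_i$, and for $i\in I$ put $Q_{i,I}=G_i/(P_I\cap G_i)$. The \emph{$r$-relation problem} in a group asks, given $r$ commuting elements $a_1,\dots,a_r$, for a basis of the lattice $\{\bk\in\Z^r: a_1^{k_1}\cdots a_r^{k_r}=1\}$. For $r=1$ this is the order problem, and a solution for any $r\ge2$ solves both the order problem and the power problem.

\begin{letterthm}\label{t:B}
Let $P$ be a finitely generated subdirect product of non-elementary torsion-free hyperbolic groups, with every $N_i\neq1$.
\begin{enumerate}
\item Whether $P$ has a solvable conjugacy problem depends only on the inclusion $\bar P<Q_1\times\dots\times Q_m$.
\item If the conjugacy problem in $P$ is solvable, then so are the multiple conjugacy problem in $P$, the membership problem for every $P_I$, and the power problem in every $Q_i$.
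\item If every $Q_{i,I}$ has a solvable $|I|$-relation problem, then $P$ has a solvable conjugacy problem.
\end{enumerate}
\end{letterthm}

For two factors with torsion, the criterion splits into three conditions on $Q$. Let $T_i$ be a set of representatives for the finitely many conjugacy classes of elements of finite order in $G_i$. For $t\in G_i$ of finite order, put $A_t=\pi_i(C_{G_i}(t))$.

\begin{letterthm}\label{t:C}
Let $G_1,G_2$ be non-elementary hyperbolic groups, let $\pi_i:G_i\onto Q$ be epimorphisms with infinite kernels onto a finitely presented group, and let $P$ be the fibre product. Then $P$ has a solvable conjugacy problem if and only if all of the following are solvable:
\begin{enumerate}
\item given $x\in P$ and $q\in Q$, decide if $q\in\<\pi_1(x_1)\>\,\pi_1(C_{R_1}(x_1))\,\pi_2(C_{R_2}(x_2))$;
\item for each $t\in T_1\sqcup T_2$, the membership problem for $A_t<Q$;
\item for each $(t_1,t_2)\in T_1\times T_2$, given $h,q\in Q$ with $h^{-1}\pi_1(t_1)h=\pi_2(t_2)$, decide if $q\in A_{t_1}hA_{t_2}$.
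\end{enumerate}
\end{letterthm}

When $\pi_1(R_1)=\pi_2(R_2)=1$, problem (1) is the power problem in $Q$. When the $G_i$ are torsion-free, (2) and (3) are trivial as well, and we recover Bridson's criterion. In the two-factor cases that Theorem \ref{t:C} omits, $P$ is hyperbolic or has finite index in $G$, so it is biautomatic and its conjugacy problem is solvable.

With torsion, both implications of Bridson's theorem fail. Here $F$ denotes a free group of suitable finite rank.

\begin{letterthm}\label{t:D}\
\begin{enumerate}
\item There is a finitely presented fibre product of two hyperbolic groups over $Q=F_2\times F_2$ whose conjugacy problem is unsolvable. There is also a finitely generated example with virtually free factors.
\item There is a finitely generated fibre product $P<(F\times\Z/2)\times F$ with solvable conjugacy problem for which $Q$ has an unsolvable power problem.
\item There is a finitely generated subgroup of $F\times F$ with solvable conjugacy problem that has a subgroup of index two with unsolvable conjugacy problem.
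\end{enumerate}
\end{letterthm}

In view of \cite{BHMS}, one might hope to treat many factors by applying Bridson's criterion to pairs. This fails too, even if one uses all proper projections.

\begin{letterthm}\label{t:E}\
\begin{enumerate}
\item For each $m\ge3$ there is a finitely generated subdirect product $P<F^m$ with unsolvable conjugacy problem such that the membership problem for $P$ is solvable, every $P_I$ with $|I|<m$ has a solvable conjugacy problem, and every $Q_{i,I}$ has a solvable $(m-1)$-relation problem.
\item There is a finitely generated subdirect product $P$ of three free groups such that the conjugacy problem is solvable in $P$ but not in $P_{\{1,2\}}$.
\end{enumerate}
\end{letterthm}

Thus the rank $m$ required by Theorem \ref{t:B}(3) is optimal, and solvability of the power problem in all the $Q_{i,I}$ does not suffice. We do not know whether an example as in Theorem \ref{t:E}(1) can be finitely presented if one allows torsion-free hyperbolic factors. With free factors it cannot \cite{BM}.

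Several of our tools come from earlier work. Testing membership by conjugating an element with a small centraliser goes back to Miller \cite{Mil}; see also Martino and Minasyan \cite{MM}. Perturbing an element within its coset in order to shrink its centraliser is the key step in \cite{B1}, and in Minasyan's study of conjugacy separability \cite{Min}. We use Minasyan's non-algorithmic lemma in place of the Power-Avoiding Lemma of \cite{B1}; formula \eqref{e:key} makes an algorithmic version unnecessary. Theorem \ref{t:D}(1) and (3) are modelled on constructions in \cite{Min} and \cite{MM} respectively. Collins and Miller \cite{CM} first showed that solvability of the conjugacy problem can be lost in a subgroup of index two. A distinction between one and two unknown exponents, similar to the one behind Theorem \ref{t:E}(1), was found in a different setting by Bogopolski and Ivanov \cite{BI}.

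Sections \ref{s:coset} and \ref{s:facts} are preliminary. Theorems \ref{t:A} to \ref{t:E} are proved, in order, in Sections \ref{s:A} to \ref{s:E}.

\section{The coset power problem}\label{s:coset}

We fix finite generating sets for the $G_i$ and for $P$, identify each $G_i$ with a subgroup of $G$, and put $N=\prod N_i$. Then $N$ is normal in $G$ and contained in $P$. Since $G$ has a solvable word problem, $P$ and the $N_i$ are recursively enumerable subsets of $G$. An element of $G$ that is known to lie in $P$ can be rewritten in the generators of $P$ by searching, and we do this without comment. For $x\in P$ and $g\in G$,
\begin{equation}\label{e:conj}
g\in C_G(x)P\iff g^{-1}xg \text{ lies in $P$ and is conjugate to $x$ in $P$.}
\end{equation}

\begin{definition}
$\Delta_P(n)$ is the least $D\ge0$ with the following property. If $(x,g,I)$ is an instance with $|x|_P+|g|_G\le n$ and $g\in Z_I(x)P$, then $g\in Z_I(x)p$ for some $p\in P$ with $|p|_P\le D$.
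\end{definition}

This function takes the place of the rel-cyclics Dehn function of \cite{B1}.

\begin{proposition}\label{p:delta}
The coset power problem for $P$ is solvable if and only if $\Delta_P$ is recursive.
\end{proposition}

\begin{proof}
Each factor of $Z_I(x)$ is a centraliser or a computable finite union of cosets of $\<x_i\>$. So membership in $Z_I(x)$ is uniformly decidable, by Lemma \ref{l:alg}(1). If $\Delta_P$ is recursive, we decide an instance by testing whether $gp^{-1}\in Z_I(x)$ for finitely many $p$. Conversely, we can list the finitely many instances of size at most $n$. A solution to the problem identifies the positive ones, and for each of these we find a shortest $p$ by searching.
\end{proof}

The same observation shows that the positive instances are always recursively enumerable.

\section{Centralisers in hyperbolic groups}\label{s:facts}

\begin{lemma}\label{l:alg}
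Let $\G$ be a hyperbolic group.
\begin{enumerate}
\item The word, conjugacy, order and power problems in $\G$ are solvable, and $\G$ has finitely many conjugacy classes of elements of finite order.
\item Given $y\in\G$ of infinite order, one can compute a finite set $S$ with $C_\G(y)=S\<y\>$.
\item If $\G$ is torsion-free, then centralisers of non-trivial elements are cyclic, and the multiple conjugacy problem and every $r$-relation problem are solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and the description of centralisers see \cite[III.$\Gamma$]{BH} and \cite{Lys}. Item (2) is \cite[Proposition 4.11]{BMV}, and the multiple conjugacy problem is solved in \cite{BHo}. Commuting elements of a torsion-free hyperbolic group are powers of a common element. One finds such an element by searching, and then reads off the relations.
\end{proof}

The following is part of \cite[Lemma 2.4]{Min}, which rests on \cite{AMS}.

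\begin{lemma}[Minasyan]\label{l:min}
Let $\G$ be an acylindrically hyperbolic group, for example a non-elementary hyperbolic group, with no non-trivial finite normal subgroup. If $M\neq1$ is normal in $\G$, then every coset of $M$ contains an element $y$ with $C_\G(y)=\<y\>$.
\end{lemma}

\begin{lemma}\label{l:perturb}
Let $\G$ be non-elementary hyperbolic, with largest finite normal subgroup $R$, and let $M$ be an infinite normal subgroup. For every $y\in\G$ there is $n\in M\cap C_\G(R)$ with $C_\G(yn)=\<yn\>C_R(yn)$.
\end{lemma}

\begin{proof}
The normal subgroup $M\cap C_\G(R)$ has finite index in $M$, so its image in $\G/R$ is non-trivial. By Lemma \ref{l:min} it contains an element $n$ such that the image of $yn$ generates its own centraliser in $\G/R$. Then $C_\G(yn)\subseteq\<yn\>R$, which gives the result.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $P$ be a subdirect product of hyperbolic groups. If $G_i$ is non-elementary and $N_i$ is finite, then $P_{\{i,j\}}$ is hyperbolic for some $j\ne i$. Repeatedly replacing $G_i\times G_j$ by $P_{\{i,j\}}$ therefore exhibits $P$ as a reduced subdirect product of hyperbolic groups.
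\end{lemma}

\begin{proof}
First, if $M,M'$ are infinite normal subgroups of $G_i$, then $[M,M']$ is infinite. Otherwise their images in $G_i/R_i$ commute, and by Lemma \ref{l:min} the image of $M'$ is an infinite cyclic normal subgroup. This is impossible in a non-elementary hyperbolic group.

For $j\neq i$ let $K_j=\ker(P\to G_j)$. Its projection to $G_i$ is the normal subgroup $M_j=P_{\{i,j\}}\cap G_i$. As in \cite{BM}, the iterated commutator of all the $K_j$ lies in $\bigcap_{j\ne i}K_j=N_i$, so the iterated commutator of the $M_j$ is finite. Hence some $M_j$ is finite. Then $P_{\{i,j\}}\onto G_j$ has finite kernel, so $P_{\{i,j\}}$ is hyperbolic. Each replacement lowers $m$, and $P$ is reduced when $m=1$.
\end{proof}

\begin{remark}\label{r:cyclic}
If the factors are torsion-free, they remain so under this process. Moreover, a cyclic factor $G_i$ can be deleted without affecting solvability of the conjugacy problem. Indeed, let $P'$ be the projection of $P$ to the other factors. Elements $x,y\in P$ are conjugate if and only if $x_i=y_i$ and their images in $P'$ are conjugate. Conversely, their images are conjugate if and only if $n=x_iy_i^{-1}$ lies in $N_i$ and $x$ is conjugate to $ny$ in $P$.
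\end{remark}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

Assume that $P$ is finitely generated and reduced. Put $N_i^0=N_i\cap C_{G_i}(R_i)$ if $G_i$ is non-elementary and $N_i^0=1$ otherwise. The groups $N_I^0=\prod_{i\in I}N_i^0$ are recursively enumerable.

\begin{lemma}\label{l:key}
For all $x\in P$ and $I\subseteq[m]$,
\begin{equation}\label{e:key}
Z_I(x)P=\bigcap_{n\in N_I^0}C_G(xn)P,
\end{equation}
and one of the sets on the right equals $Z_I(x)P$.
\end{lemma}

\begin{proof}
Let $n\in N_I^0$. We have $C_{R_i}(x_in_i)=C_{R_i}(x_i)$ for all $i$, and $n_j=1$ for $j\notin I$. So $Z_I(xn)N=Z_I(x)N$, and since $N\subseteq P$,
$$Z_I(x)P=Z_I(xn)P\subseteq C_G(xn)P.$$
In the elementary coordinates and those outside $I$, the groups $Z_I(xn)$ and $C_G(xn)$ agree by definition. Lemma \ref{l:perturb} provides an $n$ for which they agree in the remaining coordinates too.
\end{proof}

\begin{proposition}\label{p:nec}
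With an oracle for the conjugacy problem in $P$, one can decide membership in $P$ and solve the coset power problem.
\end{proposition}

\begin{proof}
Let $R=\prod R_i$. Lemma \ref{l:key}, with $x=1$ and $I=[m]$, gives an element $n_0\in N$ with $C_G(n_0)P=RP$; we fix it once and for all. Given $g\in G$, we have $g^{-1}n_0g\in N\subseteq P$, so by \eqref{e:conj} the oracle decides whether $g\in RP$. If $g\notin RP$, then $g\notin P$. Otherwise we search for an expression $g=rp$ with $r\in R$ and $p\in P$, and test whether $r\in R\cap P$. This can be done because $R\cap P$ is a fixed subgroup of the finitely generated virtually abelian group $R$.

Now that membership in $P$ is decidable, \eqref{e:conj} allows us to decide whether $g\in C_G(y)P$ for any $y\in P$. Given an instance $(x,g,I)$, we run two searches in parallel. One looks for $g$ in an enumeration of $Z_I(x)P$. The other looks for $n\in N_I^0$ with $g\notin C_G(xn)P$. By \eqref{e:key}, exactly one of them succeeds.
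\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Propositions \ref{p:delta} and \ref{p:nec}, it remains to solve the conjugacy problem using an oracle for the coset power problem. Given $x,y\in P$, decide whether they are conjugate in $G$. If they are, find $g$ with $g^{-1}xg=y$. Compute the set $I$ of those $i$ for which $x_i$ has infinite order. By Lemma \ref{l:alg}(2) we can compute a finite set $S$ with $C_G(x)=SZ_I(x)$. By \eqref{e:conj}, the elements $x$ and $y$ are conjugate in $P$ if and only if $s^{-1}g\in Z_I(x)P$ for some $s\in S$.
\end{proof}

\section{Torsion-free factors}\label{s:B}

In this section $P$ is as in Theorem \ref{t:B}. For $\bk\in\Z^m$ write $x^\bk=(x_1^{k_1},\dots,x_m^{k_m})$, and for $M\subseteq\Z^m$ write $x^M=\{x^\bk:\bk\in M\}$. Let $P^I$ be the preimage of $P_I$ in $G$. An instance $(x,g,I)$ now has $x_j=1$ for $j\notin I$, and the question is whether
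\begin{equation}\label{e:tf}
g\in x^{\Z^m}P^I.
\end{equation}

\subsection{Restricting the exponents}
The lattice $L=\{\bk\in\Z^m:x^\bk\in P^I\}$ need not be computable even when the coset power problem is solvable. For $m=2$ this is because the order problem can be harder than the power problem \cite{Col}. However, $L$ can be computed modulo any integer, and this is enough for our purposes.

\begin{lemma}\label{l:lattice}
Suppose that the coset power problem for $P$ is solvable. Given an instance $(x,g,I)$ and generators for a subgroup $M<\Z^m$, one can decide whether $g\in x^MP^I$.
\end{lemma}

\begin{proof}
First decide \eqref{e:tf}. If it fails, the answer is no. Otherwise find $\bk$ with $g\in x^\bk P^I$. Then $g\in x^MP^I$ if and only if $\bk\in M+L$, and this condition is recursively enumerable.

Every subgroup of $\Z^m$ is closed in the profinite topology. So if $\bk\notin M+L$, then $\bk\notin M+L+d\Z^m$ for some $d\ge1$. For each $d$ the latter condition is decidable. Indeed, $\bk\in M+L+d\Z^m$ if and only if
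$$x^{\bk-\bl}\in(x^d)^{\Z^m}P^I$$
for some $\bl$ in a finite set of representatives for $M/dM$, and since $x^d\in P$ these are instances of the coset power problem. Thus the negative cases are recursively enumerable as well.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
(1) Since $N\subseteq P$, condition \eqref{e:tf} depends only on the images of $x$ and $g$ in $\prod Q_i$. An element of $\bar P$ that is trivial outside $I$ lifts effectively to an element of $P$ that is trivial outside $I$. So the coset power problem for $P<G$ is equivalent to the same problem \eqref{e:tf} for $\bar P<\prod Q_i$. Now apply Theorem \ref{t:A}.

\smallskip
(2) The coset power problem is solvable by Theorem \ref{t:A}. Its instances with $x=1$ are the membership problems for the $P_I$. Given $u,w\in G_i$, find $x\in P$ with $x_i=u$. Then $w\in\<u\>N_i$ if and only if $w\in x^MP$, where $M$ is the $i$-th coordinate axis. So Lemma \ref{l:lattice} solves the power problem in $Q_i$.

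Next consider two finite lists in $P$, and let $H$ be the subgroup generated by the first. By Lemma \ref{l:alg}(3) we may assume that we have found $g\in G$ conjugating the first list to the second. We must decide whether $g\in C_G(H)P$. Let $H_i$ be the projection of $H$ to $G_i$, and compute
$$I=\{i:H_i\ne1\},\qquad J=\{i\in I: H_i\text{ is abelian}\}.$$
For $i\in I$ the kernel of $H\to H_i$ has infinite index. By B.\,H.~Neumann's lemma, no group is a finite union of subgroups of infinite index, so a search finds $x\in H$ with $x_i\neq1$ for all $i\in I$. The centraliser of $H_i$ in $G_i$ is $C_{G_i}(x_i)$ if $i\in J$, is trivial if $i\in I\smallsetminus J$, and is $G_i$ if $i\notin I$. Thus $C_G(H)P=Sx^{\Z^J}P^I$ for a computable finite set $S$, and Lemma \ref{l:lattice} applies.

\smallskip
(3) We suppress the projections to $\prod_{i\in I}G_i$. For arbitrary $x\in P$ and $g\in G$, put
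$$\Lambda_I=\{\bk\in\Z^I:x^{-\bk}g\in P_I\},\qquad L_I=\{\bk\in\Z^I:x^\bk\in P_I\}.$$
Then $\Lambda_I$ is empty or a coset of $L_I$. By Theorem \ref{t:A} it suffices to compute these sets, which we do by induction on $|I|$. For $|I|\le1$ both equal $\Z^I$.

Let $I=I'\sqcup\{i\}$. There is a homomorphism $\phi:P_{I'}\to Q_{i,I}$ such that $P_I=\{(p,y):\phi(p)=\bar y\}$, where the bar denotes the image in $Q_{i,I}$. Let $\bl_1,\dots,\bl_s$ be a basis of $L_{I'}$, so that $s<|I|$, and put $a_j=\phi(x^{\bl_j})$. These elements commute. The subgroup they generate contains $\bar x_i=\phi(x)$, because $(1,\dots,1)\in L_{I'}$. The relations among $a_1,\dots,a_s,\bar x_i$ determine $L_I$.

If $\Lambda_{I'}$ is empty, so is $\Lambda_I$. Otherwise take $\bk_0\in\Lambda_{I'}$ and put $w=\phi(x^{-\bk_0}g)\bar g_i^{-1}$. For $\bl\in L_{I'}$ and $k\in\Z$,
$$(\bk_0+\bl,k)\in\Lambda_I\iff w=\phi(x^\bl)\,\bar x_i^{-k}.$$
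So $\Lambda_I\neq\emptyset$ if and only if $w\in\<a_1,\dots,a_s\>$. We decide this by testing whether $w$ commutes with the $a_j$ and, if it does, computing the relations among $a_1,\dots,a_s,w$. If $\Lambda_I\ne\emptyset$, a search finds one of its elements. \qed

\begin{remark}
Proposition \ref{p:nec} and Lemma \ref{l:lattice} use hyperbolicity only through Lemma \ref{l:min} and the word problem when all $R_i$ are trivial. Consequently, let the $G_i$ be any finitely generated acylindrically hyperbolic groups with solvable word problem and no non-trivial finite normal subgroups, and let $P$ be a finitely generated subdirect product with all $N_i\ne1$. If $P$ has a solvable conjugacy problem, then its membership problem and the power problem in every $Q_i$ are solvable.
\end{remark}

\subsection{Three factors}
For $m=3$ we can identify what the pairs fail to see. Put $M_j=P_{\{j,3\}}\cap G_3$ for $j=1,2$. As in Lemma \ref{l:reduce}, $[M_1,M_2]\subseteq N_3$. So $A=(M_1\cap M_2)/N_3$ is an abelian subgroup of $Q_3$.

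\begin{proposition}
Suppose that $m=3$ and that the groups $Q_{i,\{i,j\}}$ have solvable power and order problems. Then $P$ has a solvable conjugacy problem if and only if one can decide, given $a,b,w\in A$, whether $w\in\<a,b\>$.
\end{proposition}

\begin{proof}
Represent $a,b,w$ by elements of $M_1\cap M_2$, and find elements $(a',1,a)$ and $(1,b',b)$ of $P$. Their product is $x=(a',b',ab)$, and $x^\bk P=(1,1,a^{k_3-k_1}b^{k_3-k_2})P$. So $w\in\<a,b\>$ in $A$ if and only if $(1,1,w)\in x^{\Z^3}P$. By Theorem \ref{t:A}, this proves necessity.

Conversely, the hypothesis allows us to compute $\Lambda_I$ and $L_I$ for $|I|\le2$, so only instances with $I=\{1,2,3\}$ remain. Let $\hat P=\bigcap_{|I|=2}P^I$. We can compute $\hat L=\{\bl:x^\bl\in\hat P\}$, and we can find $\bk$ with $h=x^{-\bk}g\in\hat P$ or determine that there is none. In the latter case the instance is negative. Let $\phi:P_{\{1,2\}}\to Q_3$ be as above. For $y\in\hat P$, the element $\alpha(y)=\bar y_3\,\phi(y_1,y_2)^{-1}$ lies in $A$. For $\bl\in\hat L$ we have $x^{-\bl}h\in P$ if and only if $\alpha(h)=\alpha(x^\bl)$. The map $\bl\mapsto\alpha(x^\bl)$ is a homomorphism $\hat L\to A$ that kills $(1,1,1)$. So its image is generated by two computable elements, and we can decide whether it contains $\alpha(h)$.
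\end{proof}

\section{Two factors}\label{s:C}

\begin{proof}[Proof of Theorem \ref{t:C}]
The group $P$ is finitely generated \cite{BM} and reduced. For subgroups $Z_i<G_i$,
$$(g_1,g_2)\in(Z_1\times Z_2)P\iff \pi_1(g_1)\pi_2(g_2)^{-1}\in\pi_1(Z_1)\pi_2(Z_2).$$
Fix $x\in P$, put $u=\pi_1(x_1)=\pi_2(x_2)$, and let $C_i$ be the finite group $\pi_i(C_{R_i}(x_i))$, which commutes with $u$. We translate the coset power problem for each $I$; the theorem then follows from Theorem \ref{t:A}.

For $I=\{1,2\}$ the problem is membership in $\<u\>C_1C_2$, which is (1).

For $I=\{2\}$ the element $x_1$ has finite order and $u\in A_{x_1}$, so the problem is membership in $A_{x_1}C_2$. This set is a finite union of cosets of $A_{x_1}$, and $x_1$ can be effectively conjugated into $T_1$. So (2) solves these instances. Conversely, for $t\in T_1$ fix $x\in P$ with $x_1=t$. If membership in $A_tC_2$ is decidable, then so is membership in $A_t$: given $q\in A_tC_2$, search for $c\in C_2$ with $qc^{-1}\in A_t$, and test whether $c$ lies in the fixed finite set $A_t\cap C_2$. The search is possible because $A_t$ is recursively enumerable. The case $I=\{1\}$ is symmetric.

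For $I=\emptyset$, write $x_i=a_i^{-1}t_ia_i$ with $t_i\in T_i$, and put $h=\pi_1(a_1)\pi_2(a_2)^{-1}$. The condition $x\in P$ says that $h^{-1}\pi_1(t_1)h=\pi_2(t_2)$, and every such $h$ arises. Moreover $q\in A_{x_1}A_{x_2}$ if and only if $\pi_1(a_1)\,q\,\pi_2(a_2)^{-1}\in A_{t_1}hA_{t_2}$. So these instances are equivalent to (3).
\end{proof}

\section{Examples with torsion}\label{s:D}

We use three standard facts.
\begin{itemize}
\item If $Q$ is finitely presented, the fibre product $F\times_QF$ is finitely generated, and its membership problem is equivalent to the word problem in $Q$ \cite{Mih}.
\item Every finitely presented group is the quotient of a torsion-free hyperbolic group by a finitely generated normal subgroup \cite{Rips}.
\item A fibre product of two finitely presented groups over a group of type $\mathrm F_3$ is finitely presented if one of the two kernels is finitely generated \cite[Theorem B]{BHMS}.
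\end{itemize}

\subsection{Proof of Theorem \ref{t:D}(1)}
Given a finitely generated subgroup $A$ of a finitely presented group $Q$, choose non-abelian free groups $F,F'$ of finite rank mapping onto $Q$ and $A$ respectively. Let $G(A)=F*(F'\times\<t\>)$, where $t$ has order two, and extend these maps to $G(A)\onto Q$ by killing $t$. This group is virtually free and has no non-trivial finite normal subgroup. The centraliser of $t$ is $F'\times\<t\>$, so $A_t=A$.

Take $Q=F_2\times F_2$, let $M<Q$ be a finitely generated subgroup with unsolvable membership problem, and let $G_1=G(M)$. For any hyperbolic group $G_2$ mapping onto $Q$, condition (2) of Theorem \ref{t:C} fails. If $G_2$ is free, both factors are virtually free. If $G_2$ is given by the Rips construction, the fibre product is finitely presented. \qed

\begin{remark}
Condition (3) of Theorem \ref{t:C} does not follow from (1) and (2). With $M$ as above and $\psi:F'\onto M$, let $Q=F_2\times F_2\times F'$, let $A=1\times1\times F'$, and let $A'$ be the graph of $\psi$. Membership in $A$ and in $A'$ is decidable, but membership in $AA'=M\times F'$ is not. Take $G_1=G(A)$ and $G_2=G(A')$.
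\end{remark}

\subsection{An embedding lemma}

\begin{lemma}\label{l:split}
Let $\G$ be an amalgamated product or HNN extension. Suppose that the vertex groups have solvable word problem, that membership in the edge groups is decidable, and that the edge identifications are computable. Then $\G$ has a solvable word problem. If the vertex groups have solvable power problem, so does $\G$.
\end{lemma}

\begin{proof}
Reduced forms can be computed. To decide if $w\in\<u\>$, conjugate both elements so that $u$ is cyclically reduced. If $u$ lies in a vertex group, test whether $w$ lies in that group and use its power algorithm. Otherwise the reduced length of $u^k$ is at least $|k|$, so only finitely many $k$ need be tested.
\end{proof}

Olshanskii and Sapir \cite{OS} proved that every countable group with solvable power problem embeds in a finitely presented one. We need a version that carries a central subgroup along. The proof adapts the Higman--Neumann--Neumann embedding and Higman's rope trick \cite[Chapter IV]{LS}.

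\begin{proposition}\label{p:embed}
Let $B$ be a group with solvable word problem with respect to generators $b_1,b_2,\dots$, and let $Z<B$ be a finite central subgroup. Then $B$ embeds in a finitely presented group $Q$ with solvable word problem, in such a way that words for the $b_n$ are computable and $Z$ is central in $Q$. If $B/Z$ has a solvable power problem, so does $Q/Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: finite generation.} Let $B_1=B*_Z(F(\alpha,\beta)\times Z)$. Put $b_0=1$, and for $n\geq0$ let $c_n=\beta^{-n}\alpha\beta^n$ and $c_n'=b_n\alpha^{-n}\beta\alpha^n$. The retraction $B_1\to F(\alpha,\beta)$ that kills $B$ sends each of these two families to a free basis of a subgroup with decidable membership. So the families are free, and membership in $\<c_n:n\ge0\>\times Z$ and in $\<c_n':n\ge0\>\times Z$ is decidable: retract, express the result in the basis, lift, and compare modulo $Z$. Let
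$$B_2=\<B_1,t\mid t^{-1}c_nt=c_n'\ (n\ge0),\ [t,Z]=1\>.$$
This group is generated by $\alpha,\beta,t$, and $Z$ is central in it. The quotient $B_2/Z$ arises from $B/Z$ by the same construction. By Lemma \ref{l:split}, $B_2$ has a solvable word problem, and $B_2/Z$ has a solvable power problem if $B/Z$ does.

\emph{Step 2: an auxiliary group.} By \cite[Theorem 1.1]{BORS}, a finitely generated group with solvable word problem embeds without distortion in a finitely presented group with a recursive isoperimetric function. Let $B'$ be such a group for $B_2$. Then the word problem in $B'$ and the membership problem for $B_2<B'$ are solvable. Choose a finitely generated free group $F'$ mapping onto $B'$, with a free factor $F$ mapping onto $B_2$, and let $W=\ker(F\to B_2)$. Let $M=F'\times_{B'}F'$, let $\Pi_1,\Pi_2$ be copies of $F'\times F'$, and put
$$K=\Pi_1*_M\Pi_2.$$
This group is finitely presented and torsion-free. Its power problem is solvable by Lemma \ref{l:split}.

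Let $E_i$ be the copy of $F\times1$ in $\Pi_i$. Since $E_i\cap M=W\times1$, the subgroup $D=\<E_1,E_2\>$ is $E_1*_WE_2$, and reduced products in $D$ are reduced in $K$. We claim that membership in $D$ is decidable. Write $g\in K$ as a reduced product $g_1\cdots g_\ell$ with $g_1\in\Pi_i$. If $\ell\le1$, then $g\in D$ if and only if $g\in E_i$. If $\ell\ge2$ and $g\in D$, then $g_1\in E_iM$. This last condition is decidable, because $(y,y')\in E_iM$ if and only if the image of $yy'^{-1}$ in $B'$ lies in $B_2$. When it holds, find $e\in E_i$ with $g_1\in eM$ and replace $g$ by the shorter element $e^{-1}g$. The claim follows by induction.

\emph{Step 3: the rope trick.} Let $\phi:D\to B_2$ be the quotient map on $E_1$ and trivial on $E_2$. Define
$$Q=\<K\times B_2,\ s\mid s^{-1}(d,z)s=(d,\phi(d)z)\ \ (d\in D,\ z\in Z)\>.$$
Since $Z$ is central in $B_2$, this is an HNN extension, and $Z$ is central in $Q$.

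Consider the following finitely many relations: those of $K$, the commutators of the generators of $K$ with those of $B_2$, and the HNN relations for generators of $E_1$, $E_2$ and $Z$. For $w\in W$, the copies of $w$ in $E_1$ and $E_2$ are equal in $K$. Conjugating this equality by $s$ yields the relation $w=1$ of $B_2$. So these relations present $Q$.

Membership in both associated subgroups is decidable by Step 2, so $Q$ has a solvable word problem. Finally, $Q/Z$ is an HNN extension of $K\times(B_2/Z)$, again with decidable associated subgroups. This product has a solvable power problem if $B_2/Z$ does. Indeed, to decide if $w\in\<u\>$, note that if the $K$-coordinate of $u$ is non-trivial then it leaves at most one possible exponent, and otherwise the question is one about $B_2/Z$. Lemma \ref{l:split} completes the proof.
\end{proof}

Fix an injective recursive function $\nu:\{1,2,\dots\}\to\N$ whose image is not recursive.

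\begin{lemma}\label{l:central}
There is a finitely presented group $Q$ with a central element $z$ of order two such that the power problem is solvable in $Q/\<z\>$ but not in $Q$.
\end{lemma}

\begin{proof}
Let $B$ be the abelian group with generators $z$ and $u_n$ $(n\in\N)$ and relations $z^2=1$ and $u_{\nu(j)}^{j!}=z$ $(j\ge1)$. Mapping $u_{\nu(j)}$ to $1/(2\cdot j!)\in\QQ/\Z$ shows that $z\ne1$. The quotient $\bar B=B/\<z\>$ is the direct sum of the cyclic groups $\<u_n\>$, where $u_n$ has order $j!$ if $n=\nu(j)$ and has infinite order otherwise. A word $z^e\prod u_n^{e_n}$ is trivial in $\bar B$ if and only if each $n$ with $e_n\neq0$ equals $\nu(j)$ for some $j$ with $j!$ dividing $e_n$. This is a finite check, and such a word can be rewritten as a power of $z$. So $B$ has a solvable word problem. Also, $z\in\<u_n\>$ if and only if $n$ is in the image of $\nu$, so the power problem in $B$ is unsolvable.

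Given $u,w\in\bar B$, both lie in a finitely generated direct summand. So if $w\notin\<u\>$, this is detected in $\bar B/\bar B^d$ for some $d\ge1$. These quotients are uniformly computable: the image of $u_n$ has order $\gcd(j!,d)$ if $n=\nu(j)$ with $j<d$, and order $d$ otherwise. Hence $\bar B$ has a solvable power problem. Apply Proposition \ref{p:embed} with $Z=\<z\>$.
\end{proof}

\subsection{Proof of Theorem \ref{t:D}(2) and (3)}
Let $Q$ and $z$ be as in Lemma \ref{l:central}, and choose $\pi:F\onto Q$. By Theorem \ref{t:C}, the conjugacy problem is solvable in $P'=F\times_{Q/\<z\>}F$ and unsolvable in its index-two subgroup $F\times_QF$. This proves (3). For (2), let $P$ be the fibre product of $\pi$ and the map $F\times\<z\>\to Q$ given by $(y,\zeta)\mapsto\pi(y)\zeta$. Forgetting $\zeta$ gives an isomorphism $P\cong P'$. \qed

\section{Examples with many factors}\label{s:E}

\begin{lemma}\label{l:c}
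There is a finitely presented group $Q$ with solvable word problem that contains an infinite cyclic subgroup $\<c\>$ with unsolvable membership problem.
\end{lemma}

\begin{proof}
Let $B$ be the abelian group with generators $c$ and $u_n$ $(n\in\N)$ and relations $u_{\nu(j)}=c^{j!}$. It is free abelian on $c$ and those $u_n$ with $n$ outside the image of $\nu$. So $u_n\in\<c\>$ if and only if $n$ is in that image. Suppose that a word $c^e\prod u_n^{e_n}$ of length $s$ is trivial. Then every $n$ with $e_n\ne0$ is some $\nu(j)$. Moreover $j\le s$ in each case, since otherwise the term with the largest $j$ would outweigh all the others. So $B$ has a solvable word problem, and we apply Proposition \ref{p:embed} with $Z=1$.
\end{proof}

Fix such $Q$ and $c$, fix $m\ge3$, and put $r=m-1$. We shall construct a finitely presented $\Z Q$-module in which the linear relations among $r$ elements can be computed, but membership in one particular subgroup of rank $r$ cannot be decided.

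\subsection{A gap lemma}
Choose a monic $f\in\Z[t]$ of degree $r$ with Galois group $S_r$ and real roots $\theta_1>\dots>\theta_r>1$. To see that $f$ exists, recall that congruence conditions modulo $30$ on the coefficients force the Galois group to be $S_r$ \cite{vdW}. Impose these on a polynomial whose coefficients are within $30$ of those of $\prod_{j=1}^r(t-jn)$. As $n\to\infty$, we have $n^{-r}f(nt)\to\prod(t-j)$, so for large $n$ the roots are as required.

Let $\theta=\theta_1$ and $\KK=\QQ(\theta)$, and let $\sigma_s:\KK\to\mathbb R$ send $\theta$ to $\theta_s$. If $\alpha_1,\dots,\alpha_e\in\KK$ are linearly independent over $\QQ$, then \emph{every} $e\times e$ minor of the matrix $(\sigma_s\alpha_j)$ is non-zero. Indeed, some such minor is non-zero, and the Galois group permutes the minors transitively up to sign.

\begin{lemma}\label{l:gap}
Given a $\QQ$-subspace $U\subseteq\KK^n$ of dimension $d\le r$, one can compute $T$ with the following property. If $k_1,\dots,k_n$ are integers with $|k_i-k_{i'}|\ge T$ for $i\neq i'$, then the map $\Sigma(\beta)=\sum_i\beta_i\theta^{k_i}$ is injective on $U$.
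\end{lemma}

\begin{proof}
There are finitely many orderings of the $k_i$, so we may assume $k_1>\dots>k_n$. Compute a basis $\beta^1,\dots,\beta^d$ of $U$ in echelon form. By this we mean that the first non-zero entry $\alpha_j$ of $\beta^j$ is in position $i(j)$, that $i(1)\le\dots\le i(d)$, and that the $\alpha_j$ with a given value of $i(j)$ are linearly independent over $\QQ$. We call the fibres of $j\mapsto i(j)$ \emph{blocks}, and put $\kappa_j=k_{i(j)}$. Then
$$\sigma_s\Sigma(\beta^j)=\theta_s^{\kappa_j}(\sigma_s\alpha_j+\varepsilon_{sj}),\qquad|\varepsilon_{sj}|\le C\theta_r^{-T},$$
where $C$ is computable from the basis.

Expand $D=\det(\sigma_s\Sigma(\beta^j))_{1\le s,j\le d}$ as a sum over permutations $\tau$. The term for $\tau$ carries the factor $\Theta_\tau=\prod_j\theta_{\tau(j)}^{\kappa_j}$. If $\tau$ preserves every block, then $\Theta_\tau$ equals $\Theta=\prod_j\theta_j^{\kappa_j}$. In general, summation by parts gives
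$$\log(\Theta/\Theta_\tau)=\sum_{e<d}(\kappa_e-\kappa_{e+1})\sum_{j\le e}(\log\theta_j-\log\theta_{\tau(j)}),$$
and every summand of the outer sum is non-negative. If $\tau$ does not preserve every block, then some block ends at an index $e<d$ for which $\tau$ does not preserve $\{1,\dots,e\}$. That summand is at least $T\log(\theta_e/\theta_{e+1})$.

Let $\mu<1$ be the largest of the numbers $1/\theta_r$ and $\theta_{s+1}/\theta_s$. We conclude that
$$\Big|\,D/\Theta-\prod_{\text{blocks }J}\det(\sigma_s\alpha_j)_{s,j\in J}\Big|\le C'\mu^T$$
for a computable $C'$ that does not depend on the $k_i$. The product is a computable non-zero real algebraic number. So we can compute a $T$ that forces $D\neq0$, and then the $\Sigma(\beta^j)$ are linearly independent over $\QQ$.
\end{proof}

\subsection{The module}
Let $c$ act on $V=\Z[\theta,\theta^{-1}]$ as multiplication by $\theta$, and define
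$$A=\Z Q\otimes_{\Z\<c\>}V\cong\Z Q/\Z Q f(c),\qquad v=1\otimes1.$$
As an abelian group, $A$ is the direct sum of the subgroups $q\otimes V$, one for each coset $q\<c\>$.

\begin{lemma}\label{l:module}
Given $r$ elements of $A$, one can compute their lattice of linear relations. There is no algorithm to decide membership in the subgroup $A_0$ generated by $v,cv,\dots,c^{r-1}v$.
\end{lemma}

\begin{proof}
Write the given elements as $a_j=\sum_{i=1}^nq_i\otimes\alpha_{ij}$. Let $U\subseteq\KK^n$ be the $\QQ$-span of the $r$ vectors $(\alpha_{ij})_i$. Compute a $T\geq1$ that satisfies Lemma \ref{l:gap} for the projection of $U$ to every set of coordinates. Use the word problem in $Q$ to test whether $q_{i'}=q_ic^k$ for some $i\ne i'$ and $|k|<T$. If so, replace each $q_{i'}\otimes\alpha$ by $q_i\otimes\theta^k\alpha$ and start again with a smaller $n$.

Eventually the test is negative. Then the $q_i$ that lie in any one coset $q\<c\>$ have the form $qc^{k_i}$, with the $k_i$ at least $T$ apart. Applying Lemma \ref{l:gap} in each coset, we see that $\sum_j\lambda_ja_j=0$ if and only if $\sum_j\lambda_j\alpha_{ij}=0$ for all $i$. The integer solutions of this system can be computed.

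For the second assertion, note that $A_0=1\otimes\Z[\theta]$. Hence $q\in\<c\>$ if and only if $qv\in A_0$ or $q^{-1}v\in A_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:E}(1)}
By the Rips construction, there is a torsion-free hyperbolic group $H=\<X\>$ mapping onto $Q$ with finitely generated kernel. Then $A$ is a finitely presented $\Z H$-module generated by $v$. Let $\G=A\rtimes H$, and let $F$ be free on $X\cup\{v\}$. The kernel $W$ of $F\onto\G$ is the normal closure of a finite set $\mathcal R$ together with the commutators $[hvh^{-1},h'vh'^{-1}]$, where $h,h'\in F(X)$. Let $P<F^m$ be the preimage of
$$\bar P=\Big\{(a_1h,\dots,a_mh): h\in H,\ a_i\in A,\ \sum_i a_i=0\Big\}<\G^m.$$
Then $P$ is subdirect and $N_i=W$ for all $i$.

\emph{$P$ is finitely generated.} For $y\in F$, let $y_{(i)}\in F^m$ have $y$ in position $i$ and $1$ elsewhere. Let $P_0<P$ be generated by the diagonal elements $(y,\dots,y)$ with $y\in X$, the elements $v_{(i)}v_{(j)}^{-1}$, and the elements $\rho_{(i)}$ with $\rho\in\mathcal R$. Then $P_0$ maps onto $\bar P$. It is also subdirect, so its intersection with each factor is normal in that factor. For distinct $i,j,k$, conjugate $v_{(i)}v_{(j)}^{-1}$ and $v_{(i)}v_{(k)}^{-1}$ by the diagonal copies of $h$ and $h'$. The commutator of the results is $[hvh^{-1},h'vh'^{-1}]_{(i)}$. Hence $P_0\supseteq W^m$, and $P_0=P$.

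\emph{The solvable problems.} We have $Q_{i,I}=\G$ if $I=[m]$, and $Q_{i,I}=H$ if $2\le|I|<m$; for $|I|=1$ the group is trivial. By Lemma \ref{l:alg}(3) and Theorem \ref{t:B}(3), every proper projection of $P$ has a solvable conjugacy problem.

Given $r$ commuting elements of $\G$, compute a basis for the lattice of relations among their images in $H$. This basis determines at most $r$ elements of $A$, and the relations among those are computed by Lemma \ref{l:module}. So $\G$ has a solvable $r$-relation problem. The word problems in $H$ and $A$ also allow us to decide membership in $\bar P$, and hence in $P$.

\emph{The conjugacy problem is unsolvable.} Let $a_j=c^{j-1}v$ for $j\le r$, let $a_m=-\sum_{j\le r}a_j$, and put $x=(a_1,\dots,a_m)\in\bar P$. For $a\in A$, we have $(a,0,\dots,0)\in x^\bk\bar P$ if and only if $a=\sum_jk_ja_j$. Thus
$$(a,0,\dots,0)\in x^{\Z^m}\bar P\iff a\in A_0.$$
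By Lemma \ref{l:module} the coset power problem for $P$ is unsolvable. By Theorem \ref{t:A}, so is the conjugacy problem. \qed

\subsection{Proof of Theorem \ref{t:E}(2)}
Let $Q$ be as in Lemma \ref{l:c}, choose $F\onto Q$, and let $M=F\times_QF$. Let $G_1=G_2=F*\<t\>$, mapping onto $F$ by killing $t$. Let $G_3$ be a non-abelian free group of finite rank with a non-injective epimorphism onto $M$. Let $P<G_1\times G_2\times G_3$ be the preimage of
$$\bar P=\{(a,b,(a,b)):(a,b)\in M\}<F\times F\times M.$$
Take $(t,1,1)$, $(1,t,1)$ and lifts to $P$ of the generators of $G_3$. The subgroup they generate is subdirect, so it contains the normal closures $N_1$ and $N_2$ of the first two elements. As $P/(N_1\times N_2)=G_3$, this subgroup is $P$.

The projection $P_{\{1,2\}}$ is the fibre product of $G_1$ and $G_2$ over $Q$. The power problem in $Q$ is unsolvable, so the conjugacy problem in $P_{\{1,2\}}$ is unsolvable.

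We solve the coset power problem for $\bar P$. Let $x=(a,b,(a,b))$ and $g=(g_1,g_2,(h_1,h_2))$. For $I=\{1,2,3\}$, condition \eqref{e:tf} says that $g_1h_1^{-1}\in\<a\>$ and $g_2h_2^{-1}\in\<b\>$ in $F$. For $I=\{1,3\}$ it is the first of these conditions, and for $I=\{2,3\}$ it is the second. For $I=\{1,2\}$ the third coordinate of $x$ is trivial, so $x=1$, and the condition is $(g_1,g_2)\in M$. This is decidable because $Q$ has a solvable word problem. Instances with $|I|\le1$ are all positive. By Theorem \ref{t:A}, the conjugacy problem in $P$ is solvable. \qed

\end{document}
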